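# Density-sensitive semisupervised inference without the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semisupervised regression relies on a geometry derived from the marginal distribution $P_X$. Learning this geometry from a density estimate or a neighborhood graph takes a number of unlabeled points that is exponential in the intrinsic dimension. We show that this cost can be avoided for every marginal on $\mathbb R^d$. With $n$ labeled points and $\exp\{O(\log(2d)\log(nd))\}$ unlabeled points, our estimator matches the risk bound of the diffusion eigenfunction estimator that knows $P_X$, up to polylogarithmic factors in the risk and in the bandwidth. It runs in time polynomial in the size of the data. We also determine the tradeoff between bandwidth and unlabeled sample size, up to a constant in the exponent. On the class that gives the lower bound, a constant number of labels suffices for semisupervised learning, while supervised learning can need superpolynomially many.

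## 1. Introduction

In semisupervised regression one observes $n$ labeled pairs $(X_i,Y_i)$ with $X_i\in\mathbb R^d$, and $m$ further covariates without labels. The extra covariates help when $f(x)=\mathbb E(Y\mid X=x)$ is smooth in a geometry determined by $P_X$. Azizyan, Singh and Wasserman (2013) made this precise with a metric built from the smoothed density $p_\sigma$. They bounded the risk by a bias term plus a covering number divided by $n$, and showed that this can beat every supervised method.

Their metric is computed from a kernel density estimate, whose error is of order $(\log m/(m\sigma^d))^{1/2}$. Neighborhood graphs replace $d$ by an intrinsic dimension, but the dependence remains exponential. This leaves out the high-dimensional problems that motivate the subject.

For example, let documents come from two topics. Within a topic, the $d$ features are weakly dependent and each fluctuates on a scale of order one. The topics may differ only through high-order interactions. Given $P_X$, a few labels identify the two topics. But two documents on the same topic are about $\sqrt d$ apart, and a sample of subexponential size contains no close neighbors. Can the geometry be learned anyway?

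We show that it can, with no assumption on $P_X$. We use diffusion geometry, an extension suggested at the end of Azizyan, Singh and Wasserman (2013). The contributions are as follows.

1. We show that every marginal has well-connected *cores*, whose number is controlled by a spectral covering number $\mathcal N(\tau)$.
2. We construct a density-sensitive metric from cumulants of subsets of the data. No density is estimated.
3. We bound the risk of the resulting estimator for every distribution.
4. We prove a matching lower bound on the unlabeled sample size.
5. We show that the tuning parameters can be chosen from the data.

Here is an informal statement. Let $\mathcal E_\sigma(f)$ be the mean squared error in predicting $f(X)$ from $X$ plus Gaussian noise of size $\sigma$ per coordinate. An oracle that knows $P_X$ and regresses on diffusion eigenfunctions has risk at most $2\mathcal E_\sigma(f)+\mathcal N(\sigma)/n$.

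1. (Theorem 4.1 and Corollary 4.2.) For every distribution and every $\tau>0$, with $m=\exp\{C\log(2d)\log(nd)\}$,
$$R_P(\hat f)\le C\log^2 n\,\Big\{\mathcal E_\sigma(f)+\frac{\mathcal N(\tau)}n\Big\},\qquad \sigma= C\tau\log^{16}(nd).$$
2. (Theorem 5.4.) Fix any marginal. If some method that knows it has risk $O(\delta)$ over $\{\mathcal E_\tau(f)\le\delta\}$, then our estimator has risk $O(\delta\log^2n)$ over $\{\mathcal E_\sigma(f)\le\delta\}$.
3. (Corollary 5.3.) For a two-cluster class with bandwidth ratio $\sigma/\tau=w$, where $C\log^{32}d\le w\le d^{1/50}$, the required unlabeled sample size $m^*$ satisfies
$$\log m^*\asymp\frac{\log^2d}{\log w}.$$
A constant number of labels then suffices. Supervised methods need $d^{c\log d/\log w}$ labels.

*Related work.* Conditions under which unlabeled data help were studied by Rigollet (2007), Lafferty and Wasserman (2007) and Singh, Nowak and Zhu (2008). Geodesic and Fermat distances are analyzed by Moscovich, Jaffe and Nadler (2017) and Tan and Zang (2026), on manifolds of fixed dimension. Diffusion eigenfunctions come from Coifman and Lafon (2006), and regression on them is studied by Lee and Izbicki (2016). Cabannes et al. (2021) minimize the Dirichlet energy over a kernel space, and avoid the curse of dimensionality by assuming that the relevant functions have high-order smoothness. We know of no earlier subexponential guarantee that holds for all marginals.

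The closest algorithmic results concern mixtures. Kothari and Steinhardt (2017) and Li and Liu (2022) cluster Poincaré components with separated means. Bakshi et al. (2024) treat spectral separation for a class of anti-concentrated components. Gatmiry, Kelner and Lee (2024) and Chen, Kontonis and Shah (2024) learn Gaussian mixtures through polynomial approximation of scores. Our theorem covers any number of arbitrary Poincaré components, with any form of separation that survives noise of size $\sigma$.

Several ideas in the proofs are borrowed. Baliga (2026) uses the heat flow to show that moments determine a law with bounded curvature and bounded posterior covariance, and proves lower bounds with random polynomial perturbations. Lemma 3 is a comparison of that kind, under a Poincaré inequality and with only approximate agreement of moments. The overlapping split in Lemma 4 is the multifilter of Diakonikolas, Kane and Stewart (2018). Lemma 2 is a form of expander decomposition [Kannan, Vempala and Vetta (2004); Oveis Gharan and Trevisan (2014)]. The moment recursion in Lemma 5 follows Aida and Stroock (1994).

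*Outline.* Section 2 fixes notation. Section 3 introduces the function spaces, the cores and the cumulant metric. Section 4 defines and analyzes the estimator. Section 5 gives minimax bounds, Section 6 treats adaptation, and Section 7 discusses limitations.

## 2. Definitions

Let $P$ be the law of $(X,Y)$, with $|Y|\le1$. The labeled and unlabeled samples are independent i.i.d. samples from $P$ and $P_X$, and $n\ge2$. The risk is
$$R_P(\hat f)=\mathbb E\{\hat f(X)-f(X)\}^2,$$
where the expectation includes any randomization in $\hat f$. Running times count operations on real numbers.

*Other notation.* We write $|\cdot|$ for Euclidean and Frobenius norms, $Z$ for an independent standard normal vector, and $\gamma_s=N(0,s^2I)$. The variance of a tensor is the sum of the variances of its entries. A law $\mu$ has *Poincaré scale* at most $s$ if $\operatorname{Var}_\mu g\le s^2\int|\nabla g|^2d\mu$ for all locally Lipschitz $g$.

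The letters $c,C$ denote positive constants. They may depend on a number $\Lambda\ge4$, and on nothing else. We take $\Lambda=4$ except in Theorem 5.4.

We use four standard facts.

**(F1)** If $\mu$ has Poincaré scale at most $s$, then $\mu\{|F-\operatorname{med}F|>as\}\le Ce^{-ca}$ for every 1-Lipschitz $F$. The scale of a product is the largest scale of a factor, and 1-Lipschitz maps do not increase it. Squared scales are subadditive under convolution. Multiplying $\mu$ by a density with values in $[a,b]$ multiplies the squared scale by at most $b/a$ [Bakry, Gentil and Ledoux (2014)].

**(F2)** Write $\bar g(x)=\mathbb Eg(x+sZ)$. The Hermite expansion gives
$$\mathbb E\,g(x+sZ)g'(x+sZ)=\sum_{i\ge0}\frac{s^{2i}}{i!}\langle\nabla^i\bar g(x),\nabla^i\bar g'(x)\rangle .$$
Hence $s^2|\nabla\bar g(x)|^2\le\operatorname{Var}g(x+sZ)\le s^2\mathbb E|\nabla g(x+sZ)|^2$. For a polynomial of degree at most $r$, the last expression is at most $r\,\mathbb Eg(x+sZ)^2$.

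**(F3)** Under a Gaussian law, a polynomial of degree $k$ satisfies $\|q\|_p\le(p-1)^{k/2}\|q\|_2$ for $p\ge2$ [Janson (1997)].

**(F4)** Consider a reversible Markov kernel with stationary law $\mu$ and Dirichlet form $\mathcal E$. If the stationary flow out of each set $A$ with $\mu(A)\le1/2$ is at least $\phi\mu(A)$, then $\operatorname{Var}_\mu g\le C\phi^{-2}\mathcal E(g)$. If the same flow bound holds for all subsets of a set $O$, then $\|g\|^2\le C\phi^{-2}\mathcal E(g)$ for all $g$ vanishing outside $O$ [Lawler and Sokal (1988)].

## 3. Density-sensitive function spaces

### 3.1. The diffusion energy

Given $X\sim P_X$, put $\tilde X=X+sZ$, and draw $X'$ from the conditional law of $X$ given $\tilde X$. The step $X\to X'$ defines a reversible Markov chain. It rarely crosses a gap in $P_X$ that is visible through the noise. Its Dirichlet form is
$$\mathcal E_s(g)=\tfrac12\mathbb E\{g(X)-g(X')\}^2=\inf_\psi\mathbb E\{g(X)-\psi(X+sZ)\}^2. \tag{1}$$
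The semisupervised assumption is that $\mathcal E_\sigma(f)$ is small. For instance, if $Y\in\{-1,1\}$ can be predicted from $X+\sigma Z$ with error probability $\delta$, then $\mathcal E_\sigma(f)\le4\delta$.

The last expression in (1) shows that $\mathcal E_s$ increases with $s$. It also shows that $\mathcal E_s\ge\sum_u\pi_u\mathcal E_s^{\mu_u}$ when $P_X=\sum_u\pi_u\mu_u$, where $\mathcal E_s^{\mu}$ is the energy with marginal $\mu$.

Let $\mathsf T\psi(x)=\mathbb E\psi(x+sZ)$, an operator from $L^2(P_X*\gamma_s)$ to $L^2(P_X)$. Then $\mathcal E_s(g)=\|g\|^2-\|\mathsf T^*g\|^2$. Let $1-\lambda_j(s)$ be the square of the $j$th singular value of $\mathsf T$, defined by the min–max formula. Thus $0=\lambda_1\le\lambda_2\le\dots\le1$. The *spectral covering number* is
$$\mathcal N(s)=\#\{j:\lambda_j(s)<1/2\}.$$
If $P_X$ is known and the first $j$ eigenfunctions of $\mathsf{TT}^*$ exist, the orthogonal series estimator based on them has risk at most
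$$\frac{\mathcal E_s(f)}{\lambda_{j+1}(s)}+\frac jn. \tag{2}$$
This is our benchmark.

### 3.2. Properties of the covering number

**Lemma 1.**

1. *If $P_X$ is a mixture of $k$ laws of Poincaré scale at most $s$, then $\mathcal N(s)\le k$.*
2. *If $k$ sets of diameter at most $s/2$ cover the support of $P_X$, then $\mathcal N(s)\le k$.*
3. *Let $X=\Psi(U,W)$, where $\Psi$ is 1-Lipschitz, $U$ is uniform on $[0,1]^\xi$, and $W$ is independent of $U$ with Poincaré scale at most $s$. Then $\mathcal N(s)\le\lceil1/s\rceil^\xi$.*

*Proof.* Suppose that $P_X$ is a mixture of $k$ laws $\mu_u$, each with $\lambda_2\ge1/2$. Any $g$ with mean zero under every $\mu_u$ satisfies $\|g\|^2\le2\mathcal E_s(g)$. So $\mathcal N(s)\le k$.

(1) The Poincaré inequality and (F2) give $\operatorname{Var}(\mathsf T\psi)\le\mathbb E\operatorname{Var}(\psi(\tilde X)\mid X)$ for each component. Hence $\operatorname{Var}(\mathsf T\psi)\le\frac12\operatorname{Var}\psi(\tilde X)$, and $\lambda_2\ge1/2$.

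(2) For a law $\mu$ on such a set, the squared singular values after the first sum to $\mathbb E\chi^2(N(X,s^2I)\,\|\,\mu*\gamma_s)$. By convexity this is at most $e^{1/4}-1<1/2$.

(3) Condition $U$ on cubes of side at most $s$, and use (1) and (F1). ∎

So $\mathcal N$ is controlled by a Euclidean covering number, but can be exponentially smaller. In part (3), the noise $W$ may have any dimension and may enter nonlinearly.

### 3.3. Cores

Fix $\tau>0$ and an integer $M\ge2$, and use the chain with $s=\tau$. Write $\partial A=\mathcal E_\tau(1_A)=\mathbb P(X\in A,X'\notin A)$.

**Lemma 2.** *Every $P_X$ has a countable family of disjoint sets $A_u$ of positive mass, called cores, with the following properties.*

(a) *$\partial A_u\le P_X(A_u)/\Lambda$.*

(b) *Call $u$ heavy if $P_X(A_u)\ge1/M$. Let $\mu_u=P_X(\cdot\mid A_u)$ and $\tilde\mu_u=\mu_u*\gamma_\tau$. For heavy $u$, the law $\tilde\mu_u$ has Poincaré scale at most $s_0=C\tau\log M$.*

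(c) *The stationary chain visits a core by time $t_0=\lceil C\log M\rceil$ with probability at least $1-1/M$.*

*Moreover,*
$$V:=\sum_u\min\{P_X(A_u),1/M\}\le\frac{2\mathcal N(\tau)}M. \tag{3}$$

*Proof.* We first show that any set $S$ of positive mass with $\partial S\le P_X(S)/(2\Lambda)$ contains a set satisfying (a) and (b). Put $\phi=1/(2\Lambda\log 2M)$ and
$$\Upsilon(A)=\frac{\partial A}{P_X(A)}+\phi\log\max\Big\{P_X(A),\frac1{2M}\Big\}.$$
Let $\mathcal A$ consist of the subsets of $S$ with positive mass and $\Upsilon\le1/(2\Lambda)$. It contains $S$, and all its members satisfy (a). If a member has mass below $1/M$, we are done. Otherwise $\mathcal A$ is closed under decreasing countable intersections, so it has a member $A$ that is minimal modulo null sets.

Split $A$ into $A'$ and $A''$, with $\theta=P_X(A')/P_X(A)\in(0,1/2]$. Let $e=\mathbb P(X\in A',X'\in A'')$. Since $\partial A'+\partial A''=\partial A+2e$,
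$$\theta\Upsilon(A')+(1-\theta)\Upsilon(A'')\le\Upsilon(A)+\frac{2e}{P_X(A)}-\phi\theta\log2 .$$
By minimality, the left side exceeds $\Upsilon(A)$. Hence $e\ge\phi P_X(A')/3$.

Let $\mu=P_X(\cdot\mid A)$. Apply (F4) to the chain that rejects moves out of $A$. Its Dirichlet form is
$$\frac{\mathbb E\big[\mathbb P(X\in A\mid\tilde X)^2\operatorname{Var}(g(X)\mid\tilde X,X\in A)\big]}{P_X(A)}\le\mathcal E^\mu_\tau(g).$$
So $\lambda_2\ge c\phi^2$ for $\mu$. When $X\sim\mu$, (F2) now gives
$$\operatorname{Var}\psi(\tilde X)\le\tau^2\mathbb E|\nabla\psi(\tilde X)|^2+(1-c\phi^2)\operatorname{Var}\psi(\tilde X).$$
This proves (b) for bounded $\psi$, and then for all $\psi$ by truncation.

Take a maximal disjoint family of sets satisfying (a) and (b), and let $O$ be the complement of their union. Every $S\subset O$ has $\partial S\ge P_X(S)/(2\Lambda)$. By (F4), the positive operator $1_O\mathsf{TT}^*1_O$ has norm at most $1-c$. This gives (c).

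Finally, the functions $1_{A_u}/P_X(A_u)^{1/2}$ are orthonormal and have energy at most $1/4$. Each therefore has at least half of its squared norm in the spectral subspace $\{\lambda<1/2\}$. That subspace has dimension $\mathcal N(\tau)$, so there are at most $2\mathcal N(\tau)$ cores. ∎

### 3.4. The cumulant metric

Fix an even integer $r\ge2$. Regard $\Phi_\mu(\theta)=\int e^{\langle\theta,x\rangle}d\mu(x)$ as a formal power series. For a series $H=\sum_k\langle H_k,\theta^{\otimes k}\rangle$ with symmetric coefficients, put $[H]=\max_{1\le k\le r}|H_k|^{1/k}$. Define
$$D(\mu,\nu)=[\log\Phi_\mu-\log\Phi_\nu],\qquad \rho(\mu|\nu)=\Phi_\mu/\Phi_\nu .$$
The pseudometric $D$ compares the first $r$ cumulants. It does not change when both laws are convolved with a common law.

The Frobenius norm is multiplicative under tensor products and is not increased by symmetrization. Also, the $k$th coefficients of $\exp\{x/(1-x)\}$ and of $-\log\{1-x/(1-x)\}$ are at most $2^k$. Therefore
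$$D(\mu,\nu)/2\le[\rho(\mu|\nu)]\le2D(\mu,\nu). \tag{4}$$
Comparing coefficients in $\Phi_\mu=\rho\,\Phi_\nu$ shows that, for any polynomial $q$,
$$\int q\,d\mu=\sum_{k\ge0}\Big\langle\rho_k(\mu|\nu),\int\nabla^kq\,d\nu\Big\rangle. \tag{5}$$
For a symmetric tensor $T$ of order $k$, let $q^\nu_T$ be the Appell polynomial. It is the unique polynomial with $\nabla^kq^\nu_T=T$ and $\int\nabla^iq^\nu_T\,d\nu=0$ for all $i<k$. By (5),
$$\int q_T^\nu\,d\mu=\langle\rho_k(\mu|\nu),T\rangle. \tag{6}$$

Well-connected laws that are close in $D$ overlap after smoothing.

**Lemma 3.** *Suppose that $\mu$ and $\nu$ have Poincaré scale at most $B$, and that $D(\mu,\nu)\le B$. Then $\mathsf{TV}(\mu*\gamma_s,\nu*\gamma_s)\le1/2$ for all $s\ge Cr^{3/2}d^{1/r}B$.*

*Proof.* Put $k=r/2$.

*Step 1: polynomial approximation of the score.* Let $\mu$ be any law with Poincaré scale at most $a$. Let $p_t$ be the density of $\mu*\gamma_{\sqrt t}$, and suppose that $\varepsilon^2:=(k+1)a^2/t\le1/4$.

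For $\psi\in L^2(p_t)$, put $\bar\psi(x)=\mathbb E\psi(x+\sqrt tZ)$ and $\psi_i=t^{i/2}\nabla^i\bar\psi/\sqrt{i!}$. By (F2) and the Poincaré inequality,
$$\langle\psi,\chi\rangle_{p_t}=\sum_i\langle\psi_i,\chi_i\rangle_\mu,\qquad \operatorname{Var}_\mu\psi_i\le\varepsilon^2\|\psi_{i+1}\|_\mu^2\quad(i\le k).$$
Suppose that $\psi$ is orthogonal to all polynomials of degree at most $k$. Write $x_i=\|\psi_i\|_\mu$ and $y_i=|\int\psi_i\,d\mu|$.

Fix $1\le l\le k$. Choose the polynomial $\chi$ for which $\bar\chi$ is an Appell polynomial of $\mu$ of order $l$ with $\chi_l=\int\psi_l\,d\mu$. For $i<l$, the tensor $\chi_i$ has mean zero and $\|\chi_i\|_\mu\le\varepsilon^{l-i}y_l$. Orthogonality gives
$$y_l^2=-\sum_{i<l}\operatorname{Cov}_\mu(\psi_i,\chi_i)\le\sum_{i<l}\varepsilon x_{i+1}\,\varepsilon^{l-i}y_l .$$
Consequently
$$x_l\le\varepsilon x_{l+1}+y_l\le\varepsilon x_{l+1}+\sum_{i=1}^l\varepsilon^{l-i+2}x_i .$$
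We claim that $x_l\le2\varepsilon x_{l+1}$. If this holds for the smaller indices, the last sum is at most $\varepsilon^2x_l/(1-2\varepsilon^2)\le x_l/2$. The claim follows by induction. Hence $x_1\le(2\varepsilon)^k\|\psi\|$.

Now let $\psi$ be the residual of $\partial_i\log p_t$ after projection onto polynomials of degree at most $k$. We have $\nabla\log p_t(y)=-\mathbb E(Z\mid X+\sqrt tZ=y)/\sqrt t$ and $\psi_1(x)=\mathbb E\{\psi(x+\sqrt tZ)Z\}$. So $\|\psi\|^2\le x_1/\sqrt t$. Summing over coordinates, the projection $v_t$ of the score satisfies
$$\int|\nabla\log p_t-v_t|^2p_t\le\frac dt\Big(\frac{4(k+1)a^2}t\Big)^k. \tag{7}$$

*Step 2: equal moments.* Suppose that two laws of Poincaré scale at most $a$ have the same moments up to order $r$. Let $p_t,p_t'$ be their smoothed densities. Integration by parts shows that the projection $v_t$ depends only on these moments, so it is the same for both.

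Let $\bar p_t=(p_t+p_t')/2$ and $\mathcal J(t)=\frac12\mathsf{KL}(p_t\|\bar p_t)+\frac12\mathsf{KL}(p_t'\|\bar p_t)$. By de Bruijn's identity,
$$-\mathcal J'(t)=\tfrac14\int|\nabla\log p_t-\nabla\log\bar p_t|^2p_t+\tfrac14\int|\nabla\log p_t'-\nabla\log\bar p_t|^2p_t'.$$
The field $\nabla\log\bar p_t$ minimizes the combined integrand pointwise. We may therefore replace it by $v_t$ and apply (7). Finite second moments imply $\mathcal J(\infty)=0$. Integrating,
$$\mathcal J(t)\le\frac d{2k}\Big(\frac{4(k+1)a^2}t\Big)^k .$$
By Pinsker's inequality, $\mathsf{TV}(p_t,p_t')\le\sqrt{2\mathcal J(t)}\le1/5$ when $t\ge Crd^{2/r}a^2$.

*Step 3: making the moments equal.* Let $\rho=\rho(\mu|\nu)$ and $v=100rB$. For polynomials of degree at most $r$, define
$$\mathcal L(q)=\sum_{i=1}^r\langle\rho_i,\mathbb E\nabla^iq(vZ)\rangle=\sum_{i=1}^rv^{-i}\,\mathbb E\{q(vZ)\langle\rho_i,\mathrm{He}_i(Z)\rangle\},$$
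where $\mathrm{He}_i$ is the Hermite tensor. By (F3) and (4),
$$\|\langle\rho_i,\mathrm{He}_i\rangle\|_{2r}\le(2r)^{i/2}\sqrt{i!}\,(2B)^i\le(3rB)^i .$$
By (F3) and Hölder's inequality, $\|q\|_2\le3^r\|q\|_1$ under $\gamma_v$. Interpolation then gives $\|q\|_{2r/(2r-1)}\le3\|q\|_1$. Thus $|\mathcal L(q)|\le\|q\|_1/10$.

By the Hahn–Banach theorem, $\mathcal L(q)=\int q\varphi\,d\gamma_v$ for some $\varphi$ with $|\varphi|\le1/10$. Since $\mathcal L(1)=0$, the measure $\gamma'=(1+\varphi)\gamma_v$ is a probability law. Its series equals $\rho\,\Phi_{\gamma_v}$ up to order $r$.

Hence $\mu*\gamma_v$ and $\nu*\gamma'$ have the same moments up to order $r$. Both have Poincaré scale at most $2v$, by (F1). Apply Step 2 and use $\mathsf{TV}(\gamma',\gamma_v)\le1/20$. ∎

## 4. Semisupervised estimator

### 4.1. Construction

The tuning parameters are a bandwidth $\tau$, an even degree $r$, a budget $M\ge2$ and a series length $j$. Put $L=\log M+r\log(d+1)$ and
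$$m_1=\lceil C_0M^2(d+1)^{4r}\rceil,\qquad \ell=C_1L^3\tau,\qquad h=C_2r^3M^{2/r}\ell,$$
$$\sigma=C_3L^8(M^2d)^{1/r}\tau. \tag{8}$$
The constants $C_0,\dots,C_3$ are sufficiently large and are chosen in that order.

Every covariate is first *jittered*, that is, replaced by $\tilde X=X+\tau Z$. For a polynomial $q$, possibly tensor-valued, write
$$\|q\|_x^2=\mathbb E|q(x+\ell Z)|^2,\qquad\|q\|^2_{[\mu]}=\int\|q\|_x^2\,d\mu(x).$$
If $q\ne0$ has degree at most $r$, then (F2) gives
$$\big|\nabla_x\|q\|_x\big|\le\|\nabla q\|_x\le\frac{\sqrt r}\ell\|q\|_x. \tag{9}$$
Thus $x\mapsto\log\|q\|_x$ is $\sqrt r/\ell$-Lipschitz, whatever the coefficients of $q$.

**Step 1: leaves.** Take $m_1$ jittered unlabeled points $x_i$. For a subset $S$ of them, let $\nu_S=|S|^{-1}\sum_{i\in S}N(x_i,\ell^2I)$. Start from the $m_1$ subsets cut out by balls of radius $\ell\sqrt d/2$ around the points. Discard a set if $|S|<m_1/(4M)$. Otherwise, declare it a *leaf* if
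$$\operatorname{Var}_{\nu_S}q\le5\ell^2\int|\nabla q|^2d\nu_S\quad\text{for all polynomials of degree at most }r. \tag{10}$$
Checking (10) amounts to checking that a matrix is positive semidefinite. If it fails, replace $S$ by the two sets in Lemma 4 below and repeat.

**Step 2: the metric.** For leaves $a,b$ and $1\le k\le r$, let $q_{abk}=q^{\nu_a}_T$, where $T$ is a unit symmetric tensor with $\langle\rho_k(\nu_b|\nu_a),T\rangle=|\rho_k(\nu_b|\nu_a)|$. Define
$$a(x)=\arg\min_a\max_{b,k}\|q_{abk}\|_x^{1/k},\qquad \hat D(x,x')=D(\nu_{a(x)},\nu_{a(x')}).$$
If there are no leaves, set $\hat D=0$.

**Step 3: cells.** Go through $M$ new jittered unlabeled points. Keep a point as a center if its $\hat D$-distance from all earlier centers exceeds $2h$. Let $J$ be the number of centers. Let $\kappa(x)$ be the index of the first center within distance $4h$ of $x$, and put $\kappa(x)=0$ if there is none.

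**Step 4: series regression.** Jitter each of $M^5$ new unlabeled points twice, obtaining cell indices $K,K'$. Let $e_0,\dots,e_J$ be the coordinate vectors. Let $\hat\Sigma$ and $\hat\Gamma$ be the sample averages of
$$e_Ke_K^\top\quad\text{and}\quad\tfrac12(e_K-e_{K'})(e_K-e_{K'})^\top,$$
with $M^{-2}I$ added to each. Take the $\min(j,J+1)$ lowest eigenvectors of $\hat\Gamma$ relative to $\hat\Sigma$, viewed as functions of the cell index. Regress $Y_i$ on these functions of $\kappa(\tilde X_i)$ by least squares, and truncate the fit $\hat g$ to $[-1,1]$. Set
$$\hat f(x)=\hat g(\kappa(x+\tau Z)).$$
Averaging over this last $Z$ can only reduce the risk.

### 4.2. The risk bound

**Theorem 4.1.** *Let $P$ be any distribution with $|Y|\le1$, and let $m\ge CM^5(d+1)^{4r}$. The estimator runs in time polynomial in $m$ and $n$. With $\sigma$ as in (8),*
$$R_P(\hat f)\le C\log^2M\;\frac{\mathcal E_\sigma(f)+\mathcal N(\tau)/M}{\lambda_{j+1}(\tau)}+\frac{Cj\log n}n .$$

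This should be compared with the oracle bound (2). The dimension enters only through $m$ and $\sigma/\tau$. For fixed $r$, the sample size and running time are polynomial.

**Corollary 4.2.** *Take $M=n$, $r=2\lceil\log(nd)\rceil$ and $j=\mathcal N(\tau)$. Then $m=\exp\{C\log(2d)\log(nd)\}$ suffices, $\sigma\le C\tau\log^{16}(nd)$, and*
$$R_P(\hat f)\le C\log^2n\,\{\mathcal E_\sigma(f)+\mathcal N(\tau)/n\}.$$
*In particular, if $\tau=n^{-1/(2+\xi)}$, $\mathcal N(\tau)\le C\tau^{-\xi}$ and $\mathcal E_\sigma(f)\le C\sigma^2$, then the risk is at most $Cn^{-2/(2+\xi)}\log^{34}(nd)$.*

The corollary follows by substitution. Its last rate has the exponent obtained by Azizyan, Singh and Wasserman (2013), with no factor $\sigma^{-d}$ in the unlabeled sample size.

Theorem 4.1 also applies to a few elongated clusters, for which $\mathcal N(\tau)$ is much larger than $n$. There one takes $j$ to be the number of clusters and increases $M$. The covering number is then paid for with unlabeled data.

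The rest of this section proves the theorem.

### 4.3. Finding the cores

Put $\beta=1/(8d^r)$, $I=\lceil\log_2\log_2(1/\beta)\rceil+1$ and $\omega=1/(2I)$. Note that $\omega\ge c/\log L$.

**Lemma 4.** *Suppose that $S$ has diameter at most $\ell\sqrt d$ and violates (10). One can compute a function $F$ and a number $y$ such that $S'=S\cap\{F\le y+\omega\}$ and $S''=S\cap\{F>y\}$ satisfy*
$$|S'|^2+|S''|^2\le|S|^2,\qquad\max(|S'|,|S''|)\le(1-\beta)|S|.$$
*The function $F$ is $2\sqrt r/\ell$-Lipschitz. Each of its sublevel and superlevel sets is a Boolean combination of at most two polynomial inequalities of degree at most $2r$.*

*Proof.* Take a violating $q$. Put $\bar q(x)=\mathbb Eq(x+\ell Z)$ and $G(x)=\ell\|\nabla q\|_x$. Scale $q$ so that $G^2$ has average 1 on $S$, and shift it so that $\bar q$ has median 0 on $S$. Define
$$F=\frac{\bar q}{\sqrt{1+G^2+\bar q^2}} .$$
We have $|\nabla\bar q|\le G/\ell$ and, by (9), $|\nabla G|\le\sqrt rG/\ell$. These give the Lipschitz bound. The statement about level sets holds because $\bar q$ and $G^2$ are polynomials.

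By (F2), $\operatorname{Var}_{\nu_S}q\le\operatorname{Var}_S\bar q+1$. So $\bar q^2$ has average greater than 4 on $S$. Since $1+G^2$ has average 2, the function $\bar q^2\,1\{\bar q^2>1+G^2\}$ has average greater than 2.

Choose $x_0\in S$ with $G(x_0)\le1$. Taylor's formula, the Cauchy–Schwarz inequality and (F2) give, for $x\in S$,
$$|\bar q(x)-\bar q(x_0)|^2\le G(x_0)^2\sum_{i=1}^r\frac{d^i}{i!}\le2d^r .$$
Thus $\bar q^2\le8d^r$ on $S$. It follows that $|F|>1/2$ on at least a fraction $2\beta$ of $S$.

Let $\alpha(y)$ be the fraction of $S$ on which $F>y$. After changing the sign of $q$ if necessary, $\alpha(0)\le1/2$ and $\alpha(1/2)\ge\beta$. Some $y\in\{0,\omega,\dots,(I-1)\omega\}$ has $\alpha(y+\omega)\ge\alpha(y)^2$, since otherwise $\alpha(1/2)<2^{-2^I}<\beta$. For this $y$,
$$\{1-\alpha(y+\omega)\}^2+\alpha(y)^2\le1,\qquad\beta\le\alpha(y+\omega)\le\alpha(y)\le1/2 .$$
These are the required size bounds. ∎

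Each starting set therefore generates a tree of depth at most $H=\lceil8d^r\log(4M)\rceil$. The tree has at most $16M^2$ leaves, and at most $16M^2$ retained sets at each depth. All moment tensors that we use have at most $d^{2r}$ entries. This proves the claim about running time.

We record one more consequence of (9) and (F1). For heavy $u$ and any polynomial $q$ of degree at most $r$,
$$c\,\|q\|_{[\tilde\mu_u]}\le\operatorname{med}_{x\sim\tilde\mu_u}\|q\|_x\le C\|q\|_{[\tilde\mu_u]}. \tag{11}$$
Indeed, $s_0\sqrt r/\ell$ is small, so $\log\|q\|_x$ minus its median has a bounded exponential moment of order 2.

**Lemma 5.** *Let $B=CrM^{1/r}\ell$. With probability at least $1-C/M$, every heavy $u$ has a leaf $b_u$ such that*
$$\|q_T^{\nu_{b_u}}\|_{[\tilde\mu_u]}\le B^k\quad\text{for all unit symmetric tensors }T\text{ of order }1\le k\le r. \tag{12}$$
*In particular, $D(\tilde\mu_u*\gamma_\ell,\nu_{b_u})\le2B$.*

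*Proof.* Let $S_u$ be the set of points in Step 1 whose unjittered versions lie in $A_u$. Given their indices, these points are i.i.d. from $\tilde\mu_u$.

Boolean combinations of four polynomial inequalities of degree at most $2r$ form a class of VC dimension at most $C(d+1)^{2r}$. There are at most $M$ heavy cores. By the Chernoff and VC inequalities, the following holds for all of them with probability at least $1-C/M$. We have $|S_u|\ge m_1/(2M)$, and the frequency in $S_u$ of every set in this class is within $\epsilon=1/(20H)$ of its $\tilde\mu_u$-probability. We work on this event.

*Some leaf contains most of $S_u$.* By the Poincaré and Markov inequalities, $\tilde\mu_u$ gives mass at least $0.99$ to a ball of radius $10s_0\sqrt d$. So one starting set contains at least $0.9|S_u|$ points of $S_u$.

At any split, consider the interval of length $\omega$ centered at the $\tilde\mu_u$-median of $F$. By (F1), $F$ falls outside it with probability at most $C\exp\{-c\omega\ell/(s_0\sqrt r)\}\le\epsilon$. One of the two children contains all points of the current set at which $F$ lies in this interval. Passing to that child loses at most $2\epsilon|S_u|$ points of $S_u$.

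After at most $H$ splits, at least $0.8|S_u|$ of these points remain, so the set is never discarded. The path ends in a leaf $b_u$. Write $\nu=\nu_{b_u}$.

*A leaf controls high moments.* Let $v$ be a tensor-valued polynomial of degree at most $k$ with $\int v\,d\nu=0$. Let $p$ be a power of 2 with $kp\le r$. Apply (10) to each entry of $v^{\otimes p}$, and use $|\int v^{\otimes p}d\nu|\le\int|v|^pd\nu$. With norms in $L^p(\nu)$, Hölder's inequality gives
$$\|v\|_{2p}^{2p}\le\|v\|_p^{2p}+5\ell^2p^2\|v\|_{2p}^{2p-2}\|\nabla v\|_{2p}^2 .$$
Thus $\|v\|_{2p}^2\le\|v\|_p^2+5\ell^2p^2\|\nabla v\|_{2p}^2$. Also $\|v\|_2^2\le5\ell^2\|\nabla v\|_2^2$. Summing over powers of 2 yields $\|v\|_{2p}\le5p\ell\|\nabla v\|_{2p}$.

Apply this successively to the derivatives of $q=q_T^\nu$, with $r/(2k)<p\le r/k$. We obtain $\|q\|_{2p}\le(5r\ell)^k$.

By the Jensen and Markov inequalities, at most $m_1/(20M)\le0.1|S_u|$ points of the leaf have
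$$\|q\|_x>(20M)^{k/r}(5r\ell)^k .$$
The complementary event thus has frequency at least $0.7$ in $S_u$. It is a polynomial inequality of degree at most $2r$, so its $\tilde\mu_u$-probability exceeds $1/2$. Now (11) gives (12). The last assertion follows from (6) and (4). ∎

### 4.4. Locating a new point

A new covariate need not lie in a core. We attach it to one by running the chain. Let $X_0=X$ be a new draw from $P_X$, and define
$$\tilde X_i=X_i+\tau Z_i,\qquad X_{i+1}\sim\text{law of }X\text{ given }X+\tau Z=\tilde X_i .$$
Here $\tilde X_0$ is the jittered point seen by the estimator. The rest of the chain is used only in the analysis. Let $\vartheta$ be the first time that $X_i$ lies in a core.

**Lemma 6.** *Condition on Step 1, and assume the event of Lemma 5. There is a function $U$ of the chain, equal either to a heavy index or to the symbol $*$, such that*
$$\mathbb P(U=*)\le(t_0+1)V+C/M .$$
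*On the event $U=u\ne*$, we have $\vartheta\le t_0$, $X_\vartheta\in A_u$ and*
$$D(\nu_{a(\tilde X_0)},\tilde\mu_u*\gamma_\ell)\le h. \tag{13}$$

*Proof.* By Lemma 2(c) and stationarity, the chain first enters the cores at a heavy core, and by time $t_0$, except with probability $1/M+(t_0+1)V$.

Consider the functions $F(x)=\log\|q_{abk}\|_x$. There are at most $r(16M^2m_1)^2\le e^{CL}$ of them, and each is $\sqrt r/\ell$-Lipschitz. Let $\bar F(x)=\mathbb EF(x+\tau Z)$.

Each of the pairs $(X_i,\tilde X_i)$ and $(X_{i+1},\tilde X_i)$ has the law of $(X,X+\tau Z)$. Use Gaussian concentration for these pairs, (F1) for the laws $\tilde\mu_u$, and a union bound. Except with probability $1/M$, the following hold for all these $F$ and all $i\le t_0$:

- Both $|F(\tilde X_i)-\bar F(X_i)|$ and $|F(\tilde X_i)-\bar F(X_{i+1})|$ are at most $C\tau\sqrt{rL}/\ell$.
- If $X_i\in A_u$ with $u$ heavy, then $|F(\tilde X_i)-\operatorname{med}_{\tilde\mu_u}F|\le Cs_0L\sqrt r/\ell$.

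When all these events occur, let $U$ be the index of the first core visited. Otherwise put $U=*$.

On $U=u$, summing along the chain gives
$$|F(\tilde X_0)-\operatorname{med}_{\tilde\mu_u}F|\le C\tau L^2\sqrt r/\ell\le1 .$$
By (11), $\|q_{abk}\|_{\tilde X_0}$ and $\|q_{abk}\|_{[\tilde\mu_u]}$ agree up to a constant factor, for all $a,b,k$.

By (12), the leaf $b_u$ has objective value at most $CB$ in Step 2. Hence so does $a=a(\tilde X_0)$. For $q=q_{ab_uk}$, this gives $\|q\|_{[\tilde\mu_u]}\le(CB)^k$.

Let $\rho'=\rho(\nu_{b_u}|\tilde\mu_u*\gamma_\ell)$, so that $[\rho']\le4B$. By (6), (5) and (9),
$$|\rho_k(\nu_{b_u}|\nu_a)|=\int q\,d\nu_{b_u}\le\sum_{i=0}^k(4B)^i\Big(\frac{\sqrt r}\ell\Big)^i\|q\|_{[\tilde\mu_u]}\le\Big(\frac{CB^2\sqrt r}\ell\Big)^k .$$
So $D(\nu_a,\nu_{b_u})\le CB^2\sqrt r/\ell$. Lemma 5 and the triangle inequality give (13). ∎

### 4.5. The cells

Condition on Steps 1–3, and let $K=\kappa(\tilde X)$ for a new point. Define
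$$g^*(K)=\mathbb E\{f(X)\mid K\},\qquad\Delta=\mathbb E\{f(X)-g^*(K)\}^2 .$$

**Proposition 4.3.** *With expectations over the unlabeled data,*
$$\mathbb E\Delta\le C\log^2M\,\{\mathcal E_\sigma(f)+V+1/M\},\qquad\mathbb EJ\le C\log M\,(MV+1).$$

*Proof.* Since $\Delta\le1$ and $J\le M$, we may assume the event of Lemma 5. Give each candidate center in Step 3 its own chain and its own index $U$.

*Number of cells.* By (13), two points with the same heavy index are within $\hat D$-distance $2h$. So at most one of them is kept. There are at most $MV$ heavy cores, and therefore $\mathbb EJ\le MV+M\,\mathbb P(U=*)$. This proves the second bound.

A new point with $U=u\ne*$ can have $K=0$ only if no candidate has index $u$. Writing $\pi_u=\mathbb P(U=u)$,
$$\mathbb P(U\ne*,K=0)\le\sum_{u\text{ heavy}}\pi_u(1-\pi_u)^M\le V. \tag{14}$$

*Variation within a core.* Let $\psi$ attain the infimum in (1) for $\mathcal E_\sigma(f)$. For heavy $u$, take $X\sim\mu_u$ and put
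$$G=\psi(X+\sigma Z),\qquad\eta_u=\mathbb E\{f(X)-G\}^2,\qquad f_u=\mathbb Ef(X).$$
Then $\sum_uP_X(A_u)\eta_u\le\mathcal E_\sigma(f)$.

Write $X+\sigma Z$ as $\tilde X$ plus independent noise of variance $\sigma^2-\tau^2\ge s_0^2$. Lemma 2(b) and (F2) give
$$\operatorname{Var}\mathbb E(G\mid X)\le\operatorname{Var}\mathbb E(G\mid\tilde X)\le\mathbb E\operatorname{Var}(G\mid\tilde X)\le\mathbb E\operatorname{Var}(G\mid X).$$
Also $\eta_u=\mathbb E\{f(X)-\mathbb E(G\mid X)\}^2+\mathbb E\operatorname{Var}(G\mid X)$. It follows that
$$\operatorname{Var}_{\mu_u}f\le2\eta_u,\qquad\mathbb E(G-f_u)^2\le6\eta_u. \tag{15}$$

*Variation within a cell.* Say that a heavy $u$ is associated with the cell centered at $z$ if $D(\tilde\mu_u*\gamma_\ell,\nu_{a(z)})\le5h$. If $u$ and $v$ are associated with the same cell, then $D(\tilde\mu_u,\tilde\mu_v)\le10h$. By Lemma 3 and (8),
$$\mathsf{TV}(\mu_u*\gamma_\sigma,\mu_v*\gamma_\sigma)\le1/2 .$$
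By (15), the set $\{|\psi-f_u|\le\sqrt{30\eta_u}\}$ has probability at least $4/5$ under $\mu_u*\gamma_\sigma$. The same holds for $v$. The two sets must therefore intersect, and
$$|f_u-f_v|\le\sqrt{30\eta_u}+\sqrt{30\eta_v}.$$

On each nonzero cell, let $g=f_v$, where $v$ is the associated core with the smallest $\eta_v$. Put $g=0$ on all remaining cells. If $U=u\ne*$ and $K\ne0$, then (13) shows that $u$ is associated with $K$. In that case
$$\{f(X_0)-g(K)\}^2\le3\{f(X_0)-f(X_\vartheta)\}^2+3\{f(X_\vartheta)-f_u\}^2+360\eta_u .$$

On this event $\vartheta\le t_0$. By the Cauchy–Schwarz inequality along the chain, the first term contributes at most $6t_0^2\mathcal E_\tau(f)\le6t_0^2\mathcal E_\sigma(f)$ in expectation. For the other two terms, sum over the possible values of $\vartheta$ and use stationarity and (15). They contribute at most
$$C(t_0+1)\sum_uP_X(A_u)\eta_u\le C(t_0+1)\mathcal E_\sigma(f).$$
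On the complementary event the loss is at most 4, and its probability is bounded by Lemma 6 and (14). Since $g^*$ is the best predictor from $K$, the first bound follows. ∎

*Proof of Theorem 4.1.* Condition on Steps 1–3. Let $\Sigma$ and $\Gamma$ be the population versions of the sample averages in Step 4. For a function $g$ of the cell index,
$$g^\top\Sigma g=\|g\circ\kappa\|^2,\qquad g^\top\Gamma g=\mathbb E\operatorname{Var}(g(K)\mid X)=\|g\circ\kappa\|^2-\|\mathsf T(g\circ\kappa)\|^2 .$$
Restricting $\mathsf T$ to a subspace does not increase its singular values. By the min–max formula, the $(j+1)$st eigenvalue of $\Gamma+M^{-2}I$ relative to $\Sigma+M^{-2}I$ is therefore at least $\lambda_{j+1}(\tau)$, when it exists.

Each sample average has mean squared Frobenius error at most $M^{-5}$. So, with probability at least $1-8/M$, the matrices $\hat\Gamma$ and $\hat\Sigma$ lie between $1/2$ and $3/2$ times these two regularized matrices. On this event the $(j+1)$st empirical eigenvalue is at least $\lambda_{j+1}(\tau)/3$.

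We have $g^{*\top}\Gamma g^*\le\mathbb E\{g^*(K)-f(X)\}^2=\Delta$. Also $|g^*|^2\le M+1$. The $\hat\Sigma$-projection $g_j$ of $g^*$ onto the selected eigenvectors thus satisfies
$$\mathbb E\{g^*(K)-g_j(K)\}^2\le\frac{C(\Delta+1/M)}{\lambda_{j+1}(\tau)} .$$

Theorem 11.3 of Györfi et al. (2002) states that, for responses in $[-1,1]$, truncated least squares on a linear space of dimension $k$ has risk at most $Ck\log n/n$ plus eight times the squared approximation error. Apply it to the pairs $(\kappa(\tilde X_i),Y_i)$, whose regression function is $g^*$. Finally,
$$R_P(\hat f)=\mathbb E\Delta+\mathbb E\{\hat g(K)-g^*(K)\}^2 .$$
Proposition 4.3, the bound (3) and $\mathcal N(\tau)\ge1$ complete the proof. ∎

## 5. Minimax bounds

### 5.1. The class $\mathcal P_d(w)$

By rescaling, take $\tau=2$. For $w\ge1$, define
$$\mathcal P_d(w)=\{P:\ \mathcal N(2)\le2,\ \ \mathcal E_{2w}(f)\le d^{-1/5}\}.$$
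This class contains the problems in which two clusters of Poincaré scale at most 2 carry opposite labels and remain well separated under noise of size $2w$.

### 5.2. Lower bound

**Theorem 5.1.** *Let $d$ be sufficiently large, and let $p\ge5$ be an odd integer with $(7w)^{8p}\le d$. If $n+m\le d^{p/8}$, then every estimator satisfies*
$$\sup_{P\in\mathcal P_d(w)}R_P(\hat f)\ge\tfrac12 .$$
*This remains true if all $n+m$ points are labeled.*

*Proof.* Let $b=\lfloor\sqrt d\rfloor$ and $N=\binom bp$. Since $p\le\log d$, we have $N\ge d^{0.45p}$ for large $d$. For $\theta\in\mathbb R^N$ and $z\in\mathbb R^b$, put
$$Q_\theta(z)=N^{-1/2}\sum_{|S|=p}\theta_S\prod_{i\in S}z_i ,$$
and let $\varphi_\theta$ be $Q_\theta$ truncated to $[-1,1]$. Both functions are odd.

Let $Y$ be a uniform sign. Given $Y$, let $X$ consist of $b$ independent blocks, each with density $1+Y\varphi_\theta/2$ relative to $N(0,I_b)$. Any remaining coordinates are independent standard normals. Call this law $P_\theta$.

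Draw $\theta\sim N(0,I_N)$, and call $\theta$ good if $|\theta|^2/N\in[1/2,2]$. This fails with probability at most $C/N$.

*Claim 1: For good $\theta$, we have $P_\theta\in\mathcal P_d(w)$ and $\mathbb E\{Y-f(X)\}^2\le d^{-1/5}$.*

*Proof:* By (F1), each of the two clusters has Poincaré scale at most $\sqrt3$. So $\mathcal N(2)\le2$ by Lemma 1.

Under the standard normal law, let $\zeta=\mathbb EQ_\theta\varphi_\theta=\mathbb E\min(Q_\theta^2,|Q_\theta|)$. Hölder's inequality gives
$$(\mathbb EQ_\theta^2)^{3/2}\le\zeta\,(\mathbb EQ_\theta^2+\mathbb EQ_\theta^4)^{1/2}.$$
With (F3), this yields $\zeta\ge3^{-p}/6$.

Evaluate $Q_\theta$ on each block of $X+2wZ$ and add the results. Since $Q_\theta$ is multilinear, the sum has conditional mean $Yb\zeta/2$ given $Y$. Its conditional variance is at most $3b(1+4w^2)^p$. By Chebyshev's inequality, its sign differs from $Y$ with probability at most
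$$432\,\{9(1+4w^2)\}^p/b\le Cd^{-1/4}.$$
Four times this probability bounds both $\mathcal E_{2w}(f)$ and $\mathbb E\{Y-f(X)\}^2$.

*Claim 2: Average over $\theta$. The joint laws of the training data and a new $X$, given $Y=1$ and given $Y=-1$, are within $d^{-1/16}$ in total variation.*

*Proof:* A block can be generated by drawing $z\sim N(0,I_b)$, keeping it with probability $\{1+Y\varphi_\theta(z)/2\}/2$, and otherwise replacing it by $-z$.

Condition on these base points $z$ for the training data. The training data depend on $\theta$ only through at most $(n+m)b$ linear functionals. Let $\bar\theta$ be the projection of $\theta$ onto their span, and let $\theta'=2\bar\theta-\theta$. Then $\theta'$ has the same law as $\theta$, and gives the same training data under the same random choices.

Couple a new point with $(\theta,Y=1)$ to a new point with $(\theta',Y=-1)$, using the same base points. In each block, the probabilities of keeping $z$ differ by
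$$|\varphi_\theta(z)+\varphi_{\theta'}(z)|/4\le|Q_{\bar\theta}(z)|/2 .$$
Since $\mathbb EQ_{\bar\theta}(z)^2\le(n+m)b/N$, the coupling fails with probability at most $b\{(n+m)b/N\}^{1/2}\le d^{-1/16}$.

*Completion of the proof.* We may assume that $|\hat f|\le1$. By Claim 2, the average over $\theta$ of $\mathbb E\{\hat f(X)-Y\}^2$ is at least $1-d^{-1/16}$. Some good $\theta$ therefore has error at least $1-d^{-1/16}-C/N$. For this $\theta$, Claim 1 gives
$$R_{P_\theta}(\hat f)\ge1-d^{-1/16}-C/N-d^{-1/5}\ge1/2.\qquad∎$$

### 5.3. Semisupervised upper bound

**Theorem 5.2.** *Suppose that $n\le d$ and $C\log^{32}d\le w\le d$. With $m\ge d^{C\log d/\log w}$,*
$$\sup_{P\in\mathcal P_d(w)}R_P(\hat f)\le C\log^2n\,(d^{-1/5}+1/n).$$

*Proof.* Apply Theorem 4.1 with $\tau=2$, $M=n$, $j=2$ and $r=2\lceil3\log d/\log w\rceil$. Then $(M^2d)^{1/r}\le\sqrt w$ and $C_3L^8\le\sqrt w$. So $\sigma\le2w$. ∎

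### 5.4. Comparison of the bounds

Fix a large absolute constant $n_0$. Let $m^*(d,w)$ be the least unlabeled sample size for which the minimax risk over $\mathcal P_d(w)$, with $n_0$ labels, is at most $1/4$.

**Corollary 5.3.** *For large $d$ and $C\log^{32}d\le w\le d^{1/50}$,*
$$\log m^*(d,w)\asymp\frac{\log^2d}{\log w}.$$
*A supervised estimator needs at least $d^{c\log d/\log w}$ labels to reach the same risk.*

*Proof.* Combine Theorem 5.2 with Theorem 5.1, taking the largest admissible $p$. ∎

### 5.5. Comparison for a fixed marginal

The benchmark (2) concerns one oracle method. We now compare with all of them. Let $R^*(P_X,\tau,\delta)$ be the minimax risk from $n$ labeled points, over all $P$ with the given marginal and with $\mathcal E_\tau(f)\le\delta$. The estimator may depend on $P_X$.

This class contains every $f$ with $|f|\le1$ and $\|f\|^2\le\delta$. So for atomless marginals and $\delta\le1$, no method has risk of smaller order than $\delta$. Whenever an oracle reaches this order, our estimator nearly does so on the class with bandwidth $\sigma$.

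**Theorem 5.4.** *Fix $C_*\ge1$, and take $\Lambda$ to be a sufficiently large multiple of $C_*$. Let $M=n$ and $j=n+1$, with $m$ and $\sigma$ as in Theorem 4.1. For any marginal with $R^*(P_X,\tau,\delta)\le C_*\delta$, and any $P$ with that marginal and $\mathcal E_\sigma(f)\le\delta$,*
$$R_P(\hat f)\le C\delta\log^2n .$$

*Proof.* Step 4 now uses all $J+1$ cells. Proposition 4.3 and the least squares bound give
$$R_P(\hat f)\le C\log^2n\,(\delta+V+1/n).$$
Testing between constant regression functions shows that $R^*\ge c/n$. So $1/n\le C\delta$. It remains to show that $V\le2\Lambda\delta$.

Suppose not, and put $\theta=2\Lambda\delta/V<1$. For binary responses, consider all sign choices in
$$f=\sum_u\pm a_u1_{A_u},\qquad a_u^2=\frac\theta4\min\Big\{1,\frac1{nP_X(A_u)}\Big\}.$$
By Lemma 2(a),
$$\mathcal E_\tau(f)\le2\sum_ua_u^2\,\partial A_u\le\frac{\theta V}{2\Lambda}=\delta .$$
Changing one sign changes the law of the sample by Kullback–Leibler divergence at most $2.2\,nP_X(A_u)a_u^2\le0.55$. Assouad's lemma, applied to finite subfamilies of the cores, gives
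$$R^*\ge c_0\sum_ua_u^2P_X(A_u)=c_0\Lambda\delta/2,$$
where $c_0$ is an absolute constant. This contradicts $R^*\le C_*\delta$ when $\Lambda>2C_*/c_0$. ∎

## 6. Adaptive semisupervised inference

The bandwidth $\tau$ sets the strength of the semisupervised assumption and is usually unknown. As in Azizyan, Singh and Wasserman (2013), it can be chosen by validation.

Let $\{\hat f_\theta:\theta\in\Theta\}$ be a finite collection of estimators with values in $[-1,1]$. It may include our estimator on a grid of tuning parameters, together with any supervised methods. Let $\hat\theta$ minimize the squared error on $n$ further labeled points.

**Theorem 6.1.** *For every $P$,*
$$R_P(\hat f_{\hat\theta})\le2\min_{\theta\in\Theta}R_P(\hat f_\theta)+\frac{C\log(e|\Theta|)}n .$$

*Proof.* This is the sample-splitting inequality of Györfi et al. (2002, Theorem 7.1), applied with covariate $(X,Z)$, where $Z$ is the jitter. ∎

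A dyadic grid for $\tau$ is enough. Rounding $\tau$ upward can only decrease $\mathcal N(\tau)$ and increase $\lambda_{j+1}(\tau)$, and it at most doubles $\sigma$. Thus Theorem 4.1 holds at the best bandwidth in the range of the grid and the best $j$ in the grid, with $2\sigma$ in place of $\sigma$ and the additional term above. If the semisupervised assumption fails, the selected estimator still competes with the best supervised method in the collection.

## 7. Discussion

The exponential cost of learning a density-sensitive geometry is avoidable. For every marginal, quasi-polynomially many unlabeled points give the oracle bound of Corollary 4.2, after a polylogarithmic change of bandwidth. Corollary 5.3 shows that a quasi-polynomial number is necessary for such a guarantee.

There are three limitations. First, smoothness is measured at bandwidth $\sigma$, while complexity is measured at the smaller bandwidth $\tau$. We do not know whether $\sigma/\tau$ can be bounded by a constant with quasi-polynomial $m$. Second, our function class is defined by diffusion, so the results do not contain those for the exponential path metric. Third, the exponents in the construction are large, and we make no claim that the algorithm is practical in its present form.
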